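\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\tikzset{v/.style={circle,fill=black,inner sep=1.2pt}}

\title{The Slope Number Is $\exists\mathbb{R}$-Complete,\\ Even for Planar Graphs of Bounded Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{slope number} of a graph is the least number of edge slopes with which it can be drawn using straight-line edges, where edges may cross.
It has long been known that recognizing slope number two is NP-complete.
Hoffmann proved that the crossing-free variant of the parameter is complete for the existential theory of the reals (\ER) and asked how hard the slope number itself is.

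We answer this question.
Deciding whether a graph can be drawn with $k$ slopes is \ER-complete if $k$ is part of the input, even for planar graphs of bounded pathwidth.
For every constant $k\ge 3$, the problem is NP-complete.
Moreover, a drawing with the optimal number of slopes may need irrational coordinates or a grid of doubly exponential size.
Our reductions use a gadget that occupies all but three directions at a vertex and that needs neither an embedding nor edge orientations.
\end{abstract}

\section{Introduction}
A drawing of a graph is easier to read if it is composed of few kinds of geometric objects.
For straight-line drawings, a natural way to make this precise is to count the slopes of the edges.
Circuit layouts and metro maps, for example, get by with two to four slopes.
We may therefore ask an algorithm to use as few slopes as possible for a given graph.

In this paper, we determine the complexity of this task in its original form, where the input is an abstract undirected graph and edges may cross.
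We first review what is known and then describe our results.

\paragraph{Slope Numbers.}
Wade and Chu~\cite{WC94} introduced the \emph{slope number} of a graph $G$, the least $k$ such that $G$ has a straight-line drawing with $k$ slopes.
If crossings are forbidden, one obtains the \emph{planar slope number}.
Both are at least $\lceil\Delta/2\rceil$, where $\Delta$ is the maximum degree.
The complete graph $K_n$ has slope number $n$ for $n\ge3$~\cite{Jam86,WC94}, and four slopes suffice for all cubic graphs~\cite{MP11}.
In contrast, Pach and P\'alv\"olgyi~\cite{PP06} and Bar\'at, Matou\v{s}ek, and Wood~\cite{BMW06} showed that the slope number is unbounded for $\Delta=5$.
Dujmovi\'c, Suderman, and Wood~\cite{DSW07} gave upper bounds for several graph classes, and Keszegh, Pach, and P\'alv\"olgyi~\cite{KPP13} bounded the planar slope number by a function of $\Delta$.

\paragraph{Computational Complexity.}
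For two slopes, the decision problem is NP-complete with crossings, by Formann et al.~\cite{For93}, and without crossings, by Garg and Tamassia~\cite{GT01}.
Pilatte~\cite{Pil20} proved NP-completeness for drawing a complete graph with a prescribed set of slopes.
The work closest to our main result is by Hoffmann~\cite{Hof17}.
He showed, by a reduction from pseudoline stretchability, that the planar slope number is \ER-complete and that it lies in NP for a constant number of slopes.
He asked for the complexity of the non-planar slope number.
The question is repeated in the compendium of Schaefer, Cardinal, and Miltzow~\cite[entry CG40]{SCM24}.
We are also not aware of a hardness result for the slope number for any constant $k\ge3$.

\paragraph{Blocking Slopes.}
Klawitter and Zink~\cite{KZ21} proved NP-hardness for upward planar drawings with three and more slopes.
They build rigid frames from squares with a diagonal.
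For more than three slopes, they attach gadgets, called fans and beaters, that occupy all unwanted slopes at each vertex.
The remaining edges then have no choice but to take the intended slopes.

We take over this idea.
Their gadgets, however, rely on planarity and upwardness to keep the edges at a vertex in order, and we have neither.
Our replacement is a set of $2k-4$ triangles with a common edge, which we call a \emph{book}.
For $k=3$, it is their square with a diagonal.
For every $k\geq 3$ and every set of $k$ slopes, a counting argument shows that a book leaves just three consecutive directions free at either end of the common edge.

\paragraph{Contribution.}
We first analyze books and two structures made from them (Section~\ref{sec:blocks}).
Second, we use the $2k$ directions as colors to show that deciding whether a graph has a drawing with $k$ slopes is NP-complete for every constant $k\ge3$ (Section~\ref{sec:constant}).
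Third, we show that the problem is \ER-complete if $k$ is part of the input (Section~\ref{sec:er}).
Here the slopes are the real variables.
Since every part of a drawing has access to the same slopes, no wires are needed to carry values from one constraint to another.
As a result, the hardness holds even for planar graphs of bounded pathwidth.
We also derive lower bounds on the coordinates of optimal drawings.
Table~\ref{tab:overview} gives an overview.

\begin{table}[t]
\centering
\begin{tabular}{@{}ll|ccc@{}}
Crossings & Graph class & $k=2$ & constant $k\ge3$ & $k$ in the input\\
\midrule
forbidden & planar & NPc \cite{GT01} & in NP \cite{Hof17} & \ER c \cite{Hof17}\\
allowed & general & NPc \cite{For93} & NPc T\ref{thm:np} & \ER c T\ref{thm:er}\\
allowed & planar, bounded pathwidth & in NP & in NP T\ref{thm:np} & \ER c T\ref{thm:er}
\end{tabular}
\caption{Complexity of deciding whether a graph has a straight-line drawing with $k$ slopes. NPc and \ER c stand for NP-complete and \ER-complete, and T refers to a theorem of this paper.}
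\label{tab:overview}
\end{table}

\section{Notation and Terminology}\label{sec:prelim}
Graphs are finite, simple, and undirected.
A \emph{drawing} maps the vertices to distinct points and the edges to the segments between them such that no edge contains a vertex other than its endpoints.
Edges may cross, also if the graph is planar.
A \emph{$k$-slope drawing} uses at most $k$ slopes.

A \emph{path decomposition} is a sequence of vertex sets, called bags, such that each edge lies in some bag and each vertex lies in a non-empty interval of bags.
A graph has \emph{pathwidth} at most $w$ if it has a path decomposition whose bags have at most $w+1$ vertices.

\paragraph{Directions.}
We regard a $k$-slope drawing as coming with exactly $k$ slopes, adding unused ones if necessary.
They define $2k$ unit vectors $d_0,\dots,d_{2k-1}$, which we number counterclockwise, with indices modulo $2k$.
Thus $d_{i+k}=-d_i$.
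A vector has \emph{direction} $i$ if it is a positive multiple of $d_i$.
Note that two edges cannot leave a vertex in the same direction.
Invertible linear maps turn $k$-slope drawings into $k$-slope drawings.

\paragraph{Sign Patterns.}
The class \ER{} consists of the problems that reduce in polynomial time to deciding the truth of an existential sentence over the reals.
An instance of \textsc{Simple Stretchability} consists of $m$ lists.
The question is whether there are non-vertical lines $\ell_1,\dots,\ell_m$ with strictly decreasing slopes, no three through a point, such that each $\ell_i$ meets the other lines, from left to right, in the order given by the $i$-th list.
This problem is \ER-complete by the work of Mn\"ev~\cite{Mne88} and Shor~\cite{Sho91}; see Matou\v{s}ek~\cite{Mat14} for this formulation.

We use its standard dual form.
A \emph{sign pattern} $\chi$ on $m\ge3$ elements assigns a value in $\{-1,0,1\}$ to each triple $1\le h<i<j\le m$.
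Points $(a_1,b_1),\dots,(a_m,b_m)$ with $a_1<\dots<a_m$ \emph{realize} $\chi$ if, for all triples,
\begin{equation}\label{eq:sign}
\chi(h,i,j)=\sgn\bigl((a_i-a_h)(b_j-b_h)-(b_i-b_h)(a_j-a_h)\bigr).
\end{equation}
Translating the points and adding a multiple of $a_i$ to each $b_i$ preserves these signs.
Hence a realizable pattern has a realization with
\begin{equation}\label{eq:sorted}
0<a_1<\dots<a_m\qquad\text{and}\qquad 0<b_1<\dots<b_m.
\end{equation}

\begin{lemma}\label{lem:pattern}
Deciding whether a sign pattern is realizable is \ER-hard.
\end{lemma}
\begin{proof}
Write $\ell_i$ as $y=-a_ix+b_i$.
Then $\ell_h$ and $\ell_i$ cross at $x_{hi}=(b_i-b_h)/(a_i-a_h)$.
For $h<i<j$, we have $x_{hi}<x_{hj}<x_{ij}$ if the sign in~\eqref{eq:sign} is positive, and the reverse order if it is negative.
So each of the lists of $h$, $i$, and $j$ prescribes this sign.
If they disagree for some triple, we have a no-instance.
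Otherwise, the lists define a sign pattern whose realizations correspond exactly to the desired line arrangements.
\end{proof}

\section{Building Blocks}\label{sec:blocks}
From now on, let $k\ge3$.
A \textbf{book} consists of an edge $pq$, its \emph{spine}, and $2k-4$ common neighbors of $p$ and $q$, its \emph{pages}; see Figure~\ref{fig:book}.
We call $p$ and $q$ the \emph{poles}.
Suppose that $q-p$ has direction $i$.
The \emph{ports} of $q$ are the directions $i-1$, $i$, $i+1$, and the ports of $p$ are the three opposite directions.
A port is \emph{straight} if it is parallel to the spine.
Otherwise it is \emph{left} or \emph{right}, according to the side of the line from $p$ to $q$ into which it points.

The next proof counts slopes at two adjacent vertices, as do the lower bounds for complete and complete bipartite graphs~\cite{Jam86,DSW07}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1]
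\coordinate (p) at (0,0); \coordinate (q) at (1,0);
\draw[line width=2pt] (p)--(q);
\foreach \x/\y in {1/1,0/1,1/-1,0/-1} {\draw (p)--(\x,\y)--(q); \node[v] at (\x,\y) {};}
\draw[blue] (p)--(-1.6,1.6)--(2.6,1.6)--(q);
\draw[dashed,->] (p)--(-1.2,0); \draw[dashed,->] (p)--(-0.9,-0.9);
\draw[dashed,->] (q)--(2.2,0); \draw[dashed,->] (q)--(1.9,-0.9);
\node[v] at (p) {}; \node[v] at (q) {};
\node at (-0.5,0.18) {$p$}; \node at (1.5,0.18) {$q$};
\node[v,label=above:$p'$] at (-1.6,1.6) {};
\node[v,label=above:$q'$] at (2.6,1.6) {};
\begin{scope}[xshift=6cm,yshift=-0.8cm]
\foreach \y/\j in {0/1,1/2,2.4/3} {
\draw[line width=2pt] (-0.2,\y)--(0.2,\y);
\draw (0.2,\y)--(2.2+0.3*\y,\y) node[v,label=right:$z_{e_\j}$] {};}
\draw[blue] (-0.2,0)--(-0.7,0.5)--(-0.2,1)--(-0.9,1.7)--(-0.2,2.4)--(-0.5,2.7)--(0.5,2.7)--(0.2,2.4)--(0.9,1.7)--(0.2,1)--(0.7,0.5)--(0.2,0)--(0.5,-0.3)--(-0.5,-0.3)--cycle;
\draw[blue] (-0.7,0.5)--(0.7,0.5) (-0.9,1.7)--(0.9,1.7);
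\end{scope}
\end{tikzpicture}
\caption{Left: a book for $k=4$ with a cap (blue) and its unused ports (dashed). Right: the vertex gadget of Section~\ref{sec:constant} for a vertex of degree three. Spines are thick and pages are omitted.}
\label{fig:book}
\end{figure}

\begin{lemma}\label{lem:book}
In any $k$-slope drawing of a book, its edges occupy all directions at the poles except for the ports.
\end{lemma}
\begin{proof}
Assume that $q-p$ has direction $0$.
No page lies on the line through $p$ and $q$, since one vertex of a flat triangle lies on the opposite edge.
Let $w$ be a page to the left of this line, and let $\alpha,\beta\in\{1,\dots,k-1\}$ be the directions of $w-p$ and $w-q$.
Since $w-p=(q-p)+(w-q)$, we have $\alpha<\beta$.
Different pages have different values of $\alpha$ and different values of $\beta$.
Hence at most $k-2$ pages lie on the left, and by symmetry at most $k-2$ lie on the right.

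As there are $2k-4$ pages, both bounds are attained.
So the book occupies the directions $0,\pm1,\dots,\pm(k-2)$ at $p$ and the directions $k,\pm2,\dots,\pm(k-1)$ at $q$.
\end{proof}

In other words, a path that runs through the spine turns by at most one direction at each pole.
Our next two blocks close such a path to a cycle.

A \textbf{cap} of a book is a path $p\,p'q'q$ whose inner vertices do not belong to the book.

\begin{lemma}\label{lem:cap}
In any $k$-slope drawing, a cap uses both left ports or both right ports of its book, and $q'-p'$ has the same direction as $q-p$.
\end{lemma}
\begin{proof}
Assume that $q-p$ has direction $0$.
By Lemma~\ref{lem:book}, the directions $\sigma$ of $p-p'$ and $\tau$ of $q'-q$ lie in $\{-1,0,1\}$.
The edge vector $q'-p'$ is a positive combination of $d_\sigma$, $d_0$, and $d_\tau$.
If $\sigma=\tau=0$, then the edge $p'q'$ contains $p$.
If exactly one of the values $-1$ and $1$ occurs among $\sigma$ and $\tau$, then $q'-p'$ lies strictly between two consecutive directions.
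Both cases are impossible, so $\{\sigma,\tau\}=\{-1,1\}$.
This is the first claim.
Since $k\ge3$, the angle from $d_{-1}$ to $d_1$ is less than $\pi$.
Hence $q'-p'$ lies strictly between these two vectors and has direction $0$.
\end{proof}

A \textbf{ring} consists of $k$ disjoint books with spines $p_1q_1,\dots,p_kq_k$ and the edges $q_1p_2,\dots,q_kp_1$.
Its \emph{cycle} is $p_1q_1p_2q_2\cdots p_kq_k$.
This cycle can turn only just enough to close up, which is a discrete form of Fenchel's bound on the total curvature of a closed curve.

\begin{lemma}\label{lem:ring}
In any $k$-slope drawing of a ring, either the direction increases by one at every vertex of its cycle, or it decreases by one at every vertex.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:book}, the direction changes by $-1$, $0$, or $1$ at each of the $2k$ vertices.
The total change is a multiple of $2k$.
If it is $\pm2k$, we are done.

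Otherwise it is $0$, and the directions form a closed walk of length $2k$ in $\mathbb{Z}$.
The visited values then form an interval $\{i,\dots,i+s\}$ with $s\le k$.
If $s=0$, all edge vectors of the cycle have the same direction.
If $s\ge1$, they all lie in the closed half-plane to the left of $d_i$, and one with direction $i+1$ lies in its interior.
In both cases their sum is not zero, a contradiction.
\end{proof}

We say that the ring \emph{turns left} or \emph{turns right}, respectively.
It then uses the two left ports or the two right ports of each of its books.

It remains to explain how we draw graphs made from these blocks.
In our graphs, the books are disjoint and the pages have degree two.
Some books have one \emph{private} cap, whose inner vertices have degree two.
A \emph{cluster} is a book together with its private cap, if any.
Vertices and edges that do not belong to a cluster are \emph{external}.
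Let $G^\circ$ be the graph obtained from such a graph $G$ by contracting each cluster to a vertex.
It will always be simple.

\begin{lemma}\label{lem:small}
Fix $k$ slopes.
Suppose that, for all small $\varepsilon\ge0$, we have positions for the poles and the external vertices of $G$ that depend continuously on $\varepsilon$ and satisfy the following.
\begin{itemize}
\item For $\varepsilon=0$, the two poles of each book coincide and we obtain a drawing of $G^\circ$.
\item For $\varepsilon>0$, each spine and each external edge has one of the $2k$ directions, and the external edges at a pole use distinct ports. At a book with a private cap, they leave both left ports or both right ports unused.
\end{itemize}
Then $G$ has a $k$-slope drawing.
\end{lemma}
\begin{proof}
Consider a book whose spine $pq$ has, say, direction $0$.
For $\alpha=1,\dots,k-2$, place a page where the ray from $p$ in direction $\alpha$ meets the ray from $q$ in direction $\alpha+1$.
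Do the same with $-\alpha$ and $-\alpha-1$.
Seen from either pole, the other vertices of the book lie in pairwise distinct directions, none of which is a port.
So we have a drawing of the book, and the ray from a pole through a port contains no further vertex of it.

For a private cap, say on the left, take a line parallel to the spine that lies farther left than all pages.
Place $p'$ and $q'$ where the rays through the two left ports meet this line.
This yields a drawing of the cluster, and $p'$ and $q'$ avoid the rays through the other four ports.

We use scaled copies of these drawings, so each cluster converges to its vertex of $G^\circ$ as $\varepsilon\to0$.
Distinct vertices of $G^\circ$, as well as a vertex and a non-incident edge of $G^\circ$, have positive distance.
For small $\varepsilon>0$, a conflict could thus only involve a vertex of a cluster and a vertex or edge of the same cluster, or an external edge at one of its poles.
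We have excluded these conflicts above.
\end{proof}

\section{General Graphs and Constant \texorpdfstring{$k$}{k}}\label{sec:constant}
In this section, $k\ge3$ is a constant.
We reduce from \textsc{$2k$-Coloring}, which is NP-complete~\cite{GJ79}.
Let $F$ be the graph to be colored, and number its edges $1,\dots,M$.
We may assume that all its vertices have degree at least two.
We construct a graph $G_F$ as follows.

The \textbf{edge gadget} for an edge $e$ of $F$ is a single vertex $z_e$.

The \textbf{vertex gadget} for a vertex $v$ with incident edges $e_1<\dots<e_r$ is shown in Figure~\ref{fig:book}.
It has $r$ books with spines $p_1q_1,\dots,p_rq_r$.
For each $j<r$, we add an edge $p'_jq'_j$, join $p'_j$ to $p_j$ and $p_{j+1}$, and join $q'_j$ to $q_j$ and $q_{j+1}$.
This gives a cap for book $j$ and a cap for book $j+1$ that share their middle edge.
The first and the last book also receive a private cap, so every book has two caps.
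Finally, we add the edges $q_jz_{e_j}$, which we call the \emph{leads} of $v$.

\begin{theorem}\label{thm:np}
For every constant $k\ge3$, deciding whether a graph has a $k$-slope drawing is NP-complete.
\end{theorem}
\begin{proof}
Suppose that $G_F$ has a $k$-slope drawing.
By Lemma~\ref{lem:cap}, all spines in the gadget of a vertex $v$ have the same direction $c(v)$.
The two caps of a book use its left and its right ports.
By Lemma~\ref{lem:book}, its lead must use the straight port, so $z_{e_j}-q_j$ has direction $c(v)$.
For an edge $e=uv$ of $F$, the two leads at $z_e$ have different directions.
Hence $c$ is a proper coloring of $F$ with $2k$ colors.

Conversely, let $c\colon V(F)\to\{0,\dots,2k-1\}$ be a proper coloring.
Fix any $k$ slopes and a vector $w$ that has none of them, and place $z_e$ at $2^ew$.
For each color $i$, choose linear coordinates in which $d_i$ is a positive multiple of $(1,0)$, the vectors $d_{i-1}$ and $d_{i+1}$ are positive multiples of $(1,-1)$ and $(1,1)$ in some order, and $w$ has positive height.
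This is possible since $k\ge3$.

We draw the gadget of $v$ in the coordinates of its color.
Let $y_1<\dots<y_r$ be the heights of $z_{e_1},\dots,z_{e_r}$, and let $h_j=(y_{j+1}-y_j)/2$.
For a large number $R_v$, we set
\begin{align*}
p_j&=(-R_v-\varepsilon,\;y_j), & q_j&=(-R_v+\varepsilon,\;y_j),\\
p'_j&=(-R_v-\varepsilon-h_j,\;y_j+h_j), & q'_j&=(-R_v+\varepsilon+h_j,\;y_j+h_j).
\end{align*}
These positions satisfy the second condition of Lemma~\ref{lem:small}.

For the first condition, let $\varepsilon=0$.
Without its leads, each contracted gadget is drawn correctly, and its shape does not depend on $R_v$.
The leads of color $i$ stay within a fixed distance of the ray spanned by $-d_i$.
We can therefore choose the numbers $R_v$ such that the convex hulls of the vertex gadgets (without leads) and of $\{z_1,\dots,z_M\}$ are pairwise disjoint, and such that no lead meets the hull of a gadget of another color.

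Now consider the lead of color $i$ at $z_e$.
It contains no other $z_f$, by the choice of $w$.
Only one endpoint of $e$ has color $i$, so only its own book lies at its height among the books of color $i$.
No vertex $p'_j$ or $q'_j$ of color $i$ lies at this height, because the mean of two distinct powers of two is not a power of two.
Thus we have a drawing of $G_F^\circ$, and Lemma~\ref{lem:small} yields a $k$-slope drawing of $G_F$.
This proves NP-hardness.

For containment in NP, we follow the method of Kratochv\'il and Matou\v{s}ek~\cite{KM94}, as Hoffmann~\cite{Hof17} did in the planar case.
We may assume that the slopes $t=(t_1,\dots,t_k)$ are finite.
For all vertices $u,v$ and all $i$, the certificate lists the signs of $x_u-x_v$ and of $(y_u-y_v)-t_i(x_u-x_v)$.
From these signs we can read off whether the points form a drawing with slopes among $t_1,\dots,t_k$.
It remains to verify that the signs can be attained.

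The expressions are linear and homogeneous in the coordinate vector $z\in\mathbb{R}^{2n}$.
So we may replace ``$>0$'' by ``$\ge1$'' and ``$<0$'' by ``$\le-1$'', which gives a system $A(t)z\ge g$.
If this system is feasible for some $t$, then a solution arises by setting some coordinates to zero and solving a nonsingular square subsystem with equality.
The certificate names this subsystem.
By Cramer's rule, the solution $z(t)$ consists of quotients of polynomials in $t$ of degree at most $2n$.
As $k$ is constant, we can compute them in polynomial time by interpolation.
Finally, we test whether some $t$ makes the denominator non-zero and satisfies $A(t)z(t)\ge g$.
This is an existential sentence with a constant number of real variables, so it can be decided in polynomial time~\cite{Ren92}.
\end{proof}

\section{Planar Graphs and Unbounded \texorpdfstring{$k$}{k}}\label{sec:er}
We now let $k$ be part of the input and reduce from the realizability of sign patterns.
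We first show that rings can force the cyclic order of the edge directions in a plane graph while leaving the values of the slopes open.
We then describe a plane graph that encodes a sign pattern in these values.

\subsection{Prescribing the Order of the Slopes}
Let $K\ge2$.
A \emph{blueprint} is a 2-connected plane graph $H$ with a \emph{label} $\lambda(u,v)\in\mathbb{Z}_{2K}$ for each orientation of each edge, where $\lambda(v,u)=\lambda(u,v)+K$.
We require that, counterclockwise around each inner face, the labels increase by \emph{steps} in $\{1,\dots,K-1\}$ that sum to $2K$.

A \emph{realization} of $H$ consists of $K$ slopes, with direction vectors $D_0,\dots,D_{2K-1}$ in counterclockwise order, and of a point for each vertex, such that $v-u$ is a positive multiple of $D_{\lambda(u,v)}$ for each edge $uv$.
It is \emph{plane} if it is a crossing-free drawing with the embedding of $H$.
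In this case, all inner faces are strictly convex polygons.

We set $k=4K$ and construct a graph $G(H)$ in three steps.
\begin{enumerate}
\item Replace each edge $uv$ by a path $u\,p\,q\,v$, and make $pq$ the spine of a book. We call it the \emph{main book} of $uv$, and we call $up$ and $qv$ its \emph{connectors}.
\item Traverse each inner face counterclockwise. For two consecutive edges with step $s$, join the second pole of the first main book to the first pole of the second main book by a \textbf{chain}. This is a path that alternates between $2s$ plain edges and the spines of $2s-1$ new books.
\item Add a private cap to the main book of each edge on the outer face.
\end{enumerate}
The main books and chains of an inner face contain $\sum 2s=4K=k$ books, so they form a ring.
We orient its cycle by the counterclockwise traversal of the face.
The graph $G(H)$ is planar: route each ring inside its face, each cap in the outer face, and the pages alongside their spines.

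\begin{lemma}\label{lem:sound}
In any $k$-slope drawing of $G(H)$, possibly after a reflection, the vertices of $H$ form a realization of $H$.
\end{lemma}
\begin{proof}
Each main book belongs to two rings, or to one ring and has a cap.
By Lemmas~\ref{lem:cap} and~\ref{lem:ring}, one of these two structures uses its left ports and the other its right ports.
So the connectors use the straight ports.
Hence, for each path $u\,p\,q\,v$, the vector $v-u$ has the direction of $q-p$.

After a reflection, we may assume that some ring turns left.
A ring that shares a main book with it lies on the other side of the spine and traverses the spine in the opposite direction.
Therefore it also turns left.
Since $H$ is 2-connected, any two inner faces are linked by a sequence of inner faces in which consecutive ones share an edge.
Thus all rings turn left.

Number the directions such that $v-u$ has direction $4\lambda(u,v)$ for one edge $uv$.
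Reversing an edge adds $k=4K$ to its direction and $K$ to its label.
Passing to the next edge of an inner face adds $4s$ to the direction, by Lemma~\ref{lem:ring}, and $s$ to the label.
So $v-u$ has direction $4\lambda(u,v)$ for all edges, and we may take $D_r=d_{4r}$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $H$ has a plane realization, then $G(H)$ has a $k$-slope drawing.
\end{lemma}
\begin{proof}
We let $d_{4r}$ point along $D_r$ and insert three new slopes between any two consecutive slopes of the realization.
Let $c_e$ be the midpoint of an edge $e$.
If $e$ and $e'$ are consecutive on an inner face and have labels $r$ and $r+s$, then $c_{e'}-c_e$ is a positive combination of $d_{4r}$ and $d_{4r+4s}$.
For all $r$, we choose $d_{4r-1}$ and $d_{4r+1}$ so close to $d_{4r}$ that each such vector $c_{e'}-c_e$ is also a positive combination of $d_{4r+1}$ and $d_{4r+4s-1}$.

Let $\delta,\varepsilon\ge0$.
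We keep the vertices of $H$ in place and put the spine of the main book of $e$ on $e$, centered at $c_e$ and with length $\varepsilon$.
The $4s-1$ segments of the chain from $e$ to $e'$ get the directions $4r+1,\dots,4r+4s-1$ in this order.
Its spines get length $\varepsilon$, and its plain edges except for the first and the last get length $\delta$.
The two remaining lengths are uniquely determined by the endpoints of the chain.
They depend continuously on $\delta$ and $\varepsilon$, and they are positive for $\delta=\varepsilon=0$.
Fix $\delta>0$ such that they are positive, in all chains, for all small $\varepsilon\ge0$.

Let $\varepsilon>0$.
Each ring uses the left ports of its books with respect to its own orientation, and the connectors use straight ports.
Two rings traverse a common main book in opposite directions, so they use different ports.
Hence the second condition of Lemma~\ref{lem:small} holds.

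Let $\varepsilon=0$.
Each ring becomes a closed polygon whose edges have positive lengths and the directions $1,3,\dots,2k-1$ in this cyclic order.
Such a polygon is strictly convex.
If $e$ is an edge of its face and has label $r$, then the polygon enters $c_e$ in direction $4r-1$ and leaves it in direction $4r+1$.
Apart from $c_e$, it therefore lies strictly to the left of the line through $e$.
As the face is convex, the polygon lies in its interior, except for the midpoints of its edges.
We obtain a crossing-free drawing of $G(H)^\circ$, and Lemma~\ref{lem:small} applies.
\end{proof}

\subsection{Encoding a Sign Pattern}
Let $\chi$ be a sign pattern on $m$ elements, and let $K=2m+2$.
We construct a blueprint $H_\chi$ with labels $-m,\dots,m+1$ and their opposites.
The intended directions are
\begin{equation}\label{eq:dirs}
D_{-i}=(1,-b_i),\qquad D_0=(1,0),\qquad D_i=(1,a_i),\qquad D_{m+1}=(0,1)\qquad(1\le i\le m).
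\end{equation}
As in the von Staudt constructions behind Mn\"ev's theorem, we do arithmetic with incidences and parallels.
In our case, one small gadget suffices to compare two ratios.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.35,font=\small]
\coordinate (u1) at (0,0); \coordinate (u2) at (0,1.3); \coordinate (u3) at (0,2);
\coordinate (v1) at (1.8,0); \coordinate (v2) at (1.8,0.7); \coordinate (v3) at (1.8,2);
\coordinate (o) at (-2,-0.6); \coordinate (oo) at (3.8,-0.8);
\draw (u1)--(u3) (v1)--(v3);
\draw[dotted] (u1)--(0,-0.8) (v1)--(1.8,-0.8) (u3)--(0,2.5) (v3)--(1.8,2.5);
\draw (u1)--node[below]{$0$}(v1); \draw (u3)--node[above]{$0$}(v3);
\draw (u2)--node[above,sloped]{$-\chi(h,i,j)$}(v2);
\draw (o)--node[below]{$h$}(u1); \draw (o)--node[below,pos=0.7]{$i$}(u2); \draw (o)--node[above left]{$j$}(u3);
\draw (v1)--node[below]{$-h$}(oo); \draw (v2)--node[above,pos=0.25]{$-i$}(oo); \draw (v3)--node[above right]{$-j$}(oo);
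\node[v,label=below right:$u_1$] at (u1) {}; \node[v,label=below right:$u_2$] at (u2) {};
\node[v,label=above left:$u_3$] at (u3) {};
\node[v,label=below left:$v_1$] at (v1) {}; \node[v,label=below left:$v_2$] at (v2) {};
\node[v,label=above right:$v_3$] at (v3) {};
\node[v,label=left:$o$] at (o) {}; \node[v,label=right:$o'$] at (oo) {};
\end{tikzpicture}
\caption{The triple gadget for $\chi(h,i,j)=1$. Labels refer to the orientation from left to right. Vertical edges, oriented upward, have label $m+1$.}
\label{fig:triple}
\end{figure}

The \textbf{triple gadget} for $h<i<j$ is the plane graph in Figure~\ref{fig:triple}.
It has the vertices $u_1,u_2,u_3$, $v_1,v_2,v_3$, $o$, and $o'$, and the following 13 edges.
\begin{itemize}
\item The edges $(u_1,u_2)$, $(u_2,u_3)$, $(v_1,v_2)$, and $(v_2,v_3)$ have label $m+1$.
\item The edges $(o,u_1)$, $(o,u_2)$, and $(o,u_3)$ have labels $h$, $i$, and $j$.
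\item The edges $(v_1,o')$, $(v_2,o')$, and $(v_3,o')$ have labels $-h$, $-i$, and $-j$.
\item The edges $(u_1,v_1)$ and $(u_3,v_3)$ have label $0$, and $(u_2,v_2)$ has label $-\chi(h,i,j)$.
\end{itemize}

The \textbf{overall construction} stacks the gadgets of all triples in any order.
We join $u_3$ and $v_3$ of each gadget to $u_1$ and $v_1$ of the next one, respectively, by edges with label $m+1$.
The resulting plane graph $H_\chi$ is 2-connected.
Counterclockwise, its triangles have labels $(f,\,m+1,\,K+g)$ or $(-f,\,K-g,\,K+m+1)$ with $1\le f<g\le m$.
Its quadrilaterals have labels $(\sigma,\,m+1,\,K+\tau,\,K+m+1)$ with $\sigma,\tau\in\{-1,0,1\}$.
In each case, the steps lie in $\{1,\dots,K-1\}$ and sum to $2K$, so $H_\chi$ is a blueprint.

\begin{lemma}\label{lem:tower}
If $H_\chi$ has a realization, then $\chi$ is realizable.
If $\chi$ is realizable, then $H_\chi$ has a plane realization.
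\end{lemma}
\begin{proof}
Given a realization of $H_\chi$, apply the linear map that sends $D_0$ to $(1,0)$ and $D_{m+1}$ to $(0,1)$.
It preserves the counterclockwise order.
Up to positive factors, the directions are now as in~\eqref{eq:dirs}, for numbers $a_i$ and $b_i$ that satisfy~\eqref{eq:sorted}.

Consider the gadget for $h<i<j$.
The vertices $u_1,u_2,u_3$ lie on a vertical line at some distance $\ell>0$ to the right of $o$.
Relative to $o$, their heights are $\ell a_h$, $\ell a_i$, and $\ell a_j$.
Likewise, the heights of $v_1,v_2,v_3$ relative to $o'$ are $\ell'b_h$, $\ell'b_i$, and $\ell'b_j$ for some $\ell'>0$.
The edges $u_1v_1$ and $u_3v_3$ are horizontal; let $L>0$ be their vertical distance.
Then $u_2$ and $v_2$ lie at heights $\alpha L$ and $\beta L$ above $u_1v_1$, where
\[
\alpha=\frac{a_i-a_h}{a_j-a_h}\qquad\text{and}\qquad\beta=\frac{b_i-b_h}{b_j-b_h}.
\]
The label of $(u_2,v_2)$ implies $\sgn(\alpha-\beta)=\chi(h,i,j)$.
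Multiplying by the two positive denominators gives~\eqref{eq:sign}.
So the points $(a_i,b_i)$ realize $\chi$.

Conversely, take a realization of $\chi$ that satisfies~\eqref{eq:sorted}, and use the directions~\eqref{eq:dirs}.
For each triple, define $\alpha$ and $\beta$ as above.
Place $u_1,u_2,u_3$ on the line $x=0$ at heights $0,\alpha L,L$, and place $v_1,v_2,v_3$ on the line $x=1$ at heights $0,\beta L,L$.
The edge $u_2v_2$ has slope $(\beta-\alpha)L$, whose sign is $-\chi(h,i,j)$.
So we can choose $L>0$ such that this slope is $a_1$, $0$, or $-b_1$, as its label demands.
With $\ell=L/(a_j-a_h)$ and $\ell'=L/(b_j-b_h)$, put $o$ at $(-\ell,-\ell a_h)$ and $o'$ at $(1+\ell',-\ell'b_h)$.
This draws the gadget without crossings and with the prescribed directions.
Finally, translate the gadgets vertically so that each lies entirely above the previous one.
The edges between them run along the lines $x=0$ and $x=1$ and create no crossings.
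\end{proof}

We can now combine the two constructions.

\begin{theorem}\label{thm:er}
Given a graph $G$ and an integer $k$, deciding whether $G$ has a $k$-slope drawing is \ER-complete.
This holds even if $G$ is planar, has pathwidth at most $44$, and has maximum degree $2k$.
\end{theorem}
\begin{proof}
We may assume that $k$ is at most the number of edges.
The existence of a $k$-slope drawing is then expressed by an existential sentence of polynomial length, with variables for the coordinates and the slopes.
So the problem lies in \ER.

For hardness, let $\chi$ be a sign pattern on $m$ elements, let $G=G(H_\chi)$, and let $k=8m+8$.
The blueprint has $\Oh(m^3)$ faces and each ring has $\Oh(k^2)$ vertices.
Thus $G$ has $\Oh(m^5)$ vertices and can be constructed in polynomial time.
By Lemmas~\ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:tower}, it has a $k$-slope drawing if and only if $\chi$ is realizable.
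Hardness follows from Lemma~\ref{lem:pattern}.
We have seen that $G$ is planar.
The poles of the main books have degree $2k$, and no vertex has a larger degree.

It remains to bound the pathwidth.
Take the eight vertices of the $t$-th triple gadget and, if $t>1$, the vertices $u_3$ and $v_3$ of the previous one.
They span at most 16 edges of $H_\chi$.
Let $X_t$ consist of these vertices and the poles of the main books of these edges, so $|X_t|\le42$.
The sets $X_t$ form a path decomposition of the subgraph of $G$ induced by their union.
Each component of the rest of $G$ is a page of a main book, the middle edge of a cap, or the interior of a chain with its pages.
Such a component has a path decomposition with bags of size at most three, and all its neighbors lie in a single set $X_t$.
After $X_t$, we insert the bags of each of these components, extended by $X_t$.
This yields a path decomposition of $G$ with bags of size at most $45$.
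\end{proof}

In particular, it is already \ER-hard to decide whether the trivial lower bound $\lceil\Delta/2\rceil$ is attained.

\subsection{Coordinates of Optimal Drawings}
Call a drawing \emph{optimal} if the number of its slopes equals the slope number.
Hoffmann~\cite{Hof17} showed that optimal crossing-free drawings can require complicated coordinates.
Our reduction shows that allowing crossings does not help.

\begin{corollary}\label{cor:coords}
There is a planar graph that has no optimal drawing with rational coordinates.
Moreover, for infinitely many $n$, there is a planar graph on $n$ vertices such that every optimal drawing with integer coordinates has a coordinate of absolute value $2^{2^{\Omega(n^{1/5})}}$.
\end{corollary}
\begin{proof}
Let $\chi$ be the sign pattern of $m$ points with distinct $x$-coordinates.
Then $G(H_\chi)$ has slope number exactly $k=8m+8$, since it has a vertex of degree $2k$.
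Consider an optimal drawing with integer coordinates of absolute value at most $W$.
In the proof of Lemma~\ref{lem:tower}, we may scale $D_0$ and $D_{m+1}$ so that they are edge vectors of this drawing.
The resulting numbers $a_i$ and $b_i$ are quotients of determinants of edge vectors, that is, of integers of size $\Oh(W^2)$.
Clearing denominators gives a realization of $\chi$ with integer coordinates of size $W^{\Oh(m)}$.

For the first claim, take the Perles configuration.
It consists of nine points, and no nine rational points have the same collinear triples~\cite{Zie08}.
Since a rational drawing can be scaled to an integer one, the claim follows.
For the second claim, we use a result of Goodman, Pollack, and Sturmfels~\cite{GPS90}.
There are sets of $m$ points such that every integer point set with the same triple orientations has a coordinate of size $2^{2^{\Omega(m)}}$.
Hence $W\ge 2^{2^{\Omega(m)}}$, and $n\in\Oh(m^5)$.
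\end{proof}

\section{Concluding Remarks}
We have determined the complexity of deciding whether a graph can be drawn with $k$ slopes when crossings are allowed.
For $k=1$, the drawable graphs are the disjoint unions of paths.
Together with the result of Formann et al.~\cite{For93}, the problem is NP-complete for every constant $k\ge2$, and it is \ER-complete in general.
Planarity and edge orientations thus turn out to be unnecessary for blocking slopes in the manner of Klawitter and Zink~\cite{KZ21}.

Several questions remain.
Table~\ref{tab:overview} leaves open whether the problem is NP-hard for constant $k\geq 3$ on planar graphs of bounded pathwidth.
We have made no attempt to optimize the constant $44$, and it would be interesting to know the smallest treewidth for which \ER-hardness holds.

Finally, our arguments need the number of slopes to be exactly $k$.
With one additional slope, the free directions at a pole are no longer confined to its ports.
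Showing that the slope number is hard to approximate within every constant factor would therefore require different gadgets.

\begin{thebibliography}{99}
\bibitem{BMW06} J.~Bar\'at, J.~Matou\v{s}ek, and D.~R. Wood. Bounded-degree graphs have arbitrarily large geometric thickness. \emph{Electron. J. Combin.}, 13(1):R3, 2006.
\bibitem{DSW07} V.~Dujmovi\'c, M.~Suderman, and D.~R. Wood. Graph drawings with few slopes. \emph{Comput. Geom.}, 38(3):181--193, 2007.
\bibitem{For93} M.~Formann, T.~Hagerup, J.~Haralambides, M.~Kaufmann, F.~T. Leighton, A.~Symvonis, E.~Welzl, and G.~Woeginger. Drawing graphs in the plane with high resolution. \emph{SIAM J. Comput.}, 22(5):1035--1052, 1993.
\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GT01} A.~Garg and R.~Tamassia. On the computational complexity of upward and rectilinear planarity testing. \emph{SIAM J. Comput.}, 31(2):601--625, 2001.
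\bibitem{GPS90} J.~E. Goodman, R.~Pollack, and B.~Sturmfels. The intrinsic spread of a configuration in $\mathbb{R}^d$. \emph{J. Amer. Math. Soc.}, 3(3):639--651, 1990.
\bibitem{Hof17} U.~Hoffmann. On the complexity of the planar slope number problem. \emph{J. Graph Algorithms Appl.}, 21(2):183--193, 2017.
\bibitem{Jam86} R.~E. Jamison. Few slopes without collinearity. \emph{Discrete Math.}, 60:199--206, 1986.
\bibitem{KPP13} B.~Keszegh, J.~Pach, and D.~P\'alv\"olgyi. Drawing planar graphs of bounded degree with few slopes. \emph{SIAM J. Discrete Math.}, 27(2):1171--1183, 2013.
\bibitem{KZ21} J.~Klawitter and J.~Zink. Upward planar drawings with three and more slopes. arXiv:2103.06801, 2021.
\bibitem{KM94} J.~Kratochv\'il and J.~Matou\v{s}ek. Intersection graphs of segments. \emph{J. Combin. Theory Ser. B}, 62(2):289--315, 1994.
\bibitem{Mat14} J.~Matou\v{s}ek. Intersection graphs of segments and $\exists\mathbb{R}$. arXiv:1406.2636, 2014.
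\bibitem{Mne88} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry -- Rohlin Seminar}, Lecture Notes in Math.~1346, pages 527--543. Springer, 1988.
\bibitem{MP11} P.~Mukkamala and D.~P\'alv\"olgyi. Drawing cubic graphs with the four basic slopes. arXiv:1106.1973, 2011.
\bibitem{PP06} J.~Pach and D.~P\'alv\"olgyi. Bounded-degree graphs can have arbitrarily large slope numbers. \emph{Electron. J. Combin.}, 13(1):N1, 2006.
\bibitem{Pil20} C.~Pilatte. NP-completeness of slope-constrained drawing of complete graphs. arXiv:2001.04671, 2020.
\bibitem{Ren92} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part~I. \emph{J. Symbolic Comput.}, 13(3):255--299, 1992.
\bibitem{SCM24} M.~Schaefer, J.~Cardinal, and T.~Miltzow. The existential theory of the reals as a complexity class: A compendium. arXiv:2407.18006, 2024.
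\bibitem{Sho91} P.~W. Shor. Stretchability of pseudolines is NP-hard. In \emph{Applied Geometry and Discrete Mathematics}, pages 531--554. AMS, 1991.
\bibitem{WC94} G.~A. Wade and J.-H. Chu. Drawability of complete graphs using a minimal slope set. \emph{Comput. J.}, 37(2):139--142, 1994.
\bibitem{Zie08} G.~M. Ziegler. Nonrational configurations, polytopes, and surfaces. \emph{Math. Intelligencer}, 30(3):36--42, 2008.
\end{thebibliography}

\end{document}
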